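\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,bm}

\newcommand{\dmin}{d_{\text{min}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy

\title{A Short Proof of the Elias Bound for Channels with a Zero-Error Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dalai's extension of the Elias bound to channels
with a zero-error capacity. The bound follows from a Bessel inequality with
a threshold and one application of H\"older's inequality. No subcode is
extracted, and neither the method of types nor any concentration result is
needed. The same computation gives an explicit bound at finite block-length.
\end{abstract}

\section{Introduction}
When a discrete memoryless channel has a positive zero-error capacity, some
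pairs of inputs are at infinite Bhattacharyya distance. The classical bounds
of Plotkin and Elias, which rest on the average distance between codewords,
then give no information. Dalai \cite{dalai14} overcame this obstacle by
bringing the orthonormal representations of Lov\'asz \cite{lovasz} and Marton
\cite{marton} into Blahut's version of the Elias bound \cite{blahut}. His main
result \cite[Th.~3]{dalai14} concerns the asymptotic minimum distance $d(R,P)$
of codes of rate $R$ and composition $P$. In the notation recalled below, it
says that for $\rho\geq1$ and any stochastic matrix $V$ with $PV=P$,
\begin{equation}
\begin{gathered}
R>I(P,V)+\vartheta(\rho,P,V)\\
\Longrightarrow\quad d(R,P)\leq\rho\,\vartheta(\rho,P,V).
\end{gathered}
\label{eq:goal}
\end{equation}

In this paper, we prove \eqref{eq:goal} using only the inequalities of
Cauchy--Schwarz, Jensen and H\"older, and the evaluation of one derivative.
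The asymptotic bound itself is not new. Our contribution is the proof, which
covers with no further work the general distances and auxiliary alphabets of
the journal version \cite{dalai15}.

\section{Proofs of Elias Bounds}
\label{sec:previous}
The proof in \cite{dalai14,dalai15} follows the classical plan of Elias and
Bassalygo \cite{bassalygo}. First, a count of type classes, taken from
\cite{blahut}, produces a center and about $e^{n(R-I(P,V))}$ codewords with
conditional composition $V$ given that center. Second, these codewords are
represented by vectors that all make the same angle with a fixed vector, and
an eigenvalue estimate shows that two of them are close. Third, since the count
makes sense only when $V$ is a conditional type, a general $V$ has to be
reached by approximation.

Dalai and Winter \cite{dalaiwinter} later obtained an Elias bound from the
sphere packing bound for classical-quantum channels, again working with
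conditional compositions. More recently, Alrabiah and Guruswami \cite{ag}
derived the binary Elias bound, and stronger ones, from posterior sampling and
the strong converse of channel coding; see \cite{abcr} for constant
composition codes. These last two works treat the Hamming distance, and they
go through the expected distance between two codewords, which in our setting
can be infinite.

We keep Dalai's vectors and the classical idea of averaging over centers, but
we never look for a good center. Instead, we use an inequality that holds for
the whole code at \emph{every} center. It has the form
\begin{equation}
\sum_{\bm{x}\in\C}\big[c(\bm{a},\bm{x})-e^{-\dmin/\rho}\big]_+\leq1,
\label{eq:nutshell}
\end{equation}
where $c(\bm{a},\bm{x})$ measures how close the codeword $\bm{x}$ is to the
center $\bm{a}$, and $[t]_+=\max\{t,0\}$. Since the codewords no longer need
to be equally close to the center, we can average \eqref{eq:nutshell} under a
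product distribution. The mutual information then comes from a change of
measure by H\"older's inequality, a device familiar from Arimoto's strong
converse \cite{arimoto,pv}.

The next section fixes the notation and proves the inequality behind
\eqref{eq:nutshell}. We then derive the bound, and we end with some comments
on the proof.

\section{$\vartheta(\rho,P)$ and a Bessel Inequality}
Logarithms are natural, $e^{-\infty}=0$, and terms of probability zero are
omitted from averages. For a channel $W$ with finite input alphabet $\X$, the
Bhattacharyya distance is
\begin{equation}
d(x,x')=-\log\sum_y\sqrt{W(y|x)W(y|x')}\in[0,\infty],
\end{equation}
and $d(\bm{x},\bm{x}')=\sum_i d(x_i,x_i')$ for sequences. The least distance
between two distinct codewords of a code is denoted by $\dmin$. We let
$d(R,P)$ be the supremum of $\limsup_n\dmin(\C_n)/n$ over all sequences of
codes $\C_n\subseteq\X^n$ with $|\C_n|\geq e^{nR}$ in which the compositions
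of the codewords tend uniformly to $P$.

The following definitions are from \cite{dalai13,dalai14,dalai15}. A
\emph{representation of degree $\rho>0$} is a family of unit vectors
$\{u_x\}_{x\in\X}$ in a Hilbert space with
\begin{equation}
|u_x^\dagger u_{x'}|\leq e^{-d(x,x')/\rho}\quad\text{for all }x,x'.
\label{eq:rep}
\end{equation}
For a distribution $P$ on $\X$,
\begin{equation}
\vartheta(\rho,P)=\min_{\{u_x\},f}\sum_xP(x)\log\frac{1}{|u_x^\dagger f|^2},
\end{equation}
where $\{u_x\}$ runs over these representations and the \emph{handle} $f$ over
unit vectors. The minimum is attained by compactness, since dimension $|\X|+1$
suffices. It is finite, because the \emph{trivial representation}, an
orthonormal basis with its normalized sum as handle, has
$|u_x^\dagger f|^2=1/|\X|$ for all $x$.

For a distribution $F$ on a finite set $\A$ and a stochastic matrix $V(x|a)$
from $\A$ to $\X$, we put
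\begin{equation}
\vartheta(\rho,F,V)=\sum_aF(a)\,\vartheta(\rho,V(\cdot|a)).
\end{equation}
We write $FV$ for the distribution $\sum_aF(a)V(\cdot|a)$ and $I(F,V)$ for the
mutual information of $F(a)V(x|a)$. In \eqref{eq:goal}, $\A=\X$ and $F=P$.

Lov\'asz's bound comes from Bessel's inequality for orthonormal vectors. That
inequality survives for nearly orthogonal vectors if each term is lowered by a
threshold.

\begin{lemma}
\label{le:bessel}
Let $\gamma\geq0$, and let $f,v_1,\ldots,v_M$ be unit vectors with
$|v_m^\dagger v_{m'}|\leq\gamma$ for $m\neq m'$. Then
\[
\sum_{m=1}^M\big[\,|v_m^\dagger f|^2-\gamma\,\big]_+\leq1.
\]
\end{lemma}
\begin{IEEEproof}
Put $b_m=v_m^\dagger f$ and $S=\{m:|b_m|^2>\gamma\}$, which we may assume
non-empty. Let $\sigma=\sum_{m\in S}|b_m|^2>0$ and $w=\sum_{m\in S}b_mv_m$, so
that $f^\dagger w=\sigma$. Using Cauchy--Schwarz in the first and last steps,
\[
\sigma^2\leq\|w\|^2\leq\sigma+\gamma\Big(\sum_{m\in S}|b_m|\Big)^2
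\leq\sigma+\gamma|S|\sigma .
\]
Hence $\sigma-\gamma|S|\leq1$, which is the claim.
\end{IEEEproof}

\begin{remark}
For a given set $S$, the estimate $\sigma\leq1+\gamma|S|$ is a case of
Bombieri's inequality \cite{bombieri}, and it also underlies
\cite[Lemma~1]{dalai14}. What matters here is the choice of $S$, which leaves
a sum with one term for each vector and no condition on its angle with $f$.
\end{remark}

\section{Derivation of the Bound}
\subsection{Codes of Finite Length}
Let $\A$ be a finite set. For each $a\in\A$, fix a representation
$\{u_{a,x}\}_{x\in\X}$ of degree $\rho$ and a handle $f_a$, and put
$c(a,x)=|u_{a,x}^\dagger f_a|^2$. Fix also a strictly positive distribution
$Q$ on $\A$, a stochastic matrix $U(a|x)$ from $\X$ to $\A$, and $s\in(0,1)$.
We extend $c$, $Q$ and $U$ to sequences by taking products over the
coordinates, and we define
\begin{align}
\theta(x)&=\sum_aU(a|x)\log\frac{1}{c(a,x)},\\
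D_s(x)&=\frac{1-s}{s}\log\sum_aU(a|x)
\left(\frac{U(a|x)}{Q(a)}\right)^{\frac{s}{1-s}}.
\label{eq:Ds}
\end{align}

Let $\C\subseteq\X^n$ have $M\geq2$ codewords, and set
$\gamma=e^{-\dmin/\rho}$. Given any $\bm{a}\in\A^n$, associate with each
codeword $\bm{x}$ the unit vector $\bigotimes_iu_{a_i,x_i}$. By
\eqref{eq:rep}, the inner products between these vectors have modulus at most
$\gamma$. Lemma~\ref{le:bessel} with $f=\bigotimes_if_{a_i}$ therefore gives
\eqref{eq:nutshell}. Averaging \eqref{eq:nutshell} with the weights
$Q(\bm{a})$, we find a codeword $\bm{x}$ such that
\begin{equation}
\sum_{\bm{a}}Q(\bm{a})\,[c(\bm{a},\bm{x})-\gamma]_+\leq\frac1M.
\label{eq:average}
\end{equation}
For this codeword, abbreviate $Q(\bm{a})$, $U(\bm{a}|\bm{x})$ and
$c(\bm{a},\bm{x})$ to $Q$, $U$ and $c$. With all sums over $\bm{a}\in\A^n$,
\begin{align}
&e^{-s\sum_i\theta(x_i)}\leq\sum U\,c^s
\label{eq:jensen}\\
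&\leq\gamma^s+\sum U\,[c-\gamma]_+^s
\label{eq:subadd}\\
&\leq\gamma^s+\Big(\sum Q\,[c-\gamma]_+\Big)^{s}
\Big(\sum U\,(U/Q)^{\frac{s}{1-s}}\Big)^{1-s}
\label{eq:holder}\\
&\leq\gamma^s+M^{-s}e^{s\sum_iD_s(x_i)}.
\label{eq:last}
\end{align}
Here \eqref{eq:jensen} is Jensen's inequality, and it is trivial if some
$\theta(x_i)$ is infinite. Step \eqref{eq:subadd} uses
$c\leq\gamma+[c-\gamma]_+$ and the subadditivity of $t\mapsto t^s$. Step
\eqref{eq:holder} is H\"older's inequality, with exponents $1/s$ and
$1/(1-s)$, for the factors $(Q[c-\gamma]_+)^s$ and $UQ^{-s}$. In
\eqref{eq:last} we used \eqref{eq:average} for the first sum, while the second
sum factors over the coordinates. We have proved the following.

\begin{theorem}
\label{th:finite}
Every code of length $n$ with $M\geq2$ codewords contains a codeword $\bm{x}$
for which
\[
e^{-s\dmin/\rho}\geq e^{-s\sum_i\theta(x_i)}-M^{-s}e^{s\sum_iD_s(x_i)}.
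\]
\end{theorem}

\subsection{The Elias Bound}
It remains to choose the parameters. Suppose that $FV=P$ and
$R>I(F,V)+\vartheta(\rho,F,V)$. We delete from $\A$ any index with $F(a)=0$.
For each $a$, take a representation and a handle that attain
$\vartheta(\rho,V(\cdot|a))$. Let $Q=F$ and, for $P(x)>0$, let
\[
U(a|x)=F(a)V(x|a)/P(x).
\]
This is a distribution in $a$ because $FV=P$, and
\begin{equation}
\sum_xP(x)\theta(x)=\vartheta(\rho,F,V)<\infty.
\label{eq:theta}
\end{equation}
With $t=s/(1-s)$, expression \eqref{eq:Ds} is the difference quotient at zero
of $t\mapsto\log\sum_aU(a|x)(U(a|x)/Q(a))^t$. Thus
\[
\lim_{s\to0}\sum_xP(x)D_s(x)
=\sum_{a,x}F(a)V(x|a)\log\frac{V(x|a)}{P(x)},
\]
which is $I(F,V)$. We can therefore fix $s$ so small that
\begin{equation}
\Delta=R-\vartheta(\rho,F,V)-\sum_xP(x)D_s(x)>0.
\label{eq:delta}
\end{equation}

If there are letters with $P(x)=0$, they may still occur $o(n)$ times in a
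codeword, so we need finite values of $\theta$ and $D_s$ for them too. Add to
$\A$ one index $a_0$ carrying the trivial representation, and let
$U(a_0|x)=1$ for these letters and $U(a_0|x)=0$ for the others. Put
$Q(a_0)=\eta>0$, and $Q=(1-\eta)F$ elsewhere. These letters now have
$\theta(x)=\log|\X|$ and $D_s(x)=-\log\eta$. For the others, $\theta(x)$ is
unchanged and $D_s(x)$ grows by $-\log(1-\eta)$. So \eqref{eq:theta} and
\eqref{eq:delta} still hold if $\eta$ is small.

Now $\theta$ and $D_s$ are fixed finite functions on $\X$. Hence, for codes of
rate at least $R$ with compositions tending to $P$, their averages along a
codeword tend uniformly to their means under $P$. Theorem~\ref{th:finite}
gives
\begin{equation}
e^{-s\dmin/\rho}\geq e^{-sn(\vartheta(\rho,F,V)+o(1))}
\big(1-e^{-sn(\Delta+o(1))}\big).
\label{eq:final}
\end{equation}
The last factor tends to one. Taking logarithms, we reach the desired result.

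\begin{theorem}[Dalai \cite{dalai14,dalai15}]
\label{th:elias}
Let $\rho>0$ and $FV=P$. Then $d(R,P)\leq\rho\,\vartheta(\rho,F,V)$ for every
$R>I(F,V)+\vartheta(\rho,F,V)$.
\end{theorem}

\begin{remark}
The case $\A=\X$, $F=P$, $\rho\geq1$ is \eqref{eq:goal}. The channel entered
the proof only through $d$, so both theorems hold for every additive distance
given by a symmetric function $d:\X\times\X\to[0,\infty]$ with $d(x,x)=0$.
\end{remark}

\section{An Analysis of the Proof}
\subsection{Constant Composition Codes}
If all codewords have composition exactly $P$, the index $a_0$ is not needed
and the $o(1)$ terms in \eqref{eq:final} vanish. For every $n$, a code of rate
at least $R$ then satisfies
\begin{equation}
\dmin\leq n\rho\,\vartheta(\rho,F,V)-\frac{\rho}{s}\log\big(1-e^{-sn\Delta}\big).
\end{equation}
The correction to the asymptotic bound is explicit and exponentially small,
and $nF(a)V(x|a)$ need not be an integer.

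When $\A$ has a single element, $D_s=0$. Letting $s\to1$ in
Theorem~\ref{th:finite} then yields
$e^{-\dmin/\rho}\geq e^{-n\vartheta(\rho,P)}-1/M$, the inequality behind
\cite[Th.~2]{dalai14}. For $\dmin=\infty$ this becomes
$M\leq e^{n\vartheta(\rho,P)}$, a bound of Marton's form \cite{marton}.

\subsection{The Role of the Threshold}
It is instructive to see what replaces the selection of a subcode. If the
positive part is dropped from \eqref{eq:average}, we are left with
$\gamma\geq\sum Qc-1/M$. For a codeword of composition $P$, Jensen's
inequality under $U$ gives $\sum Qc\geq e^{-n(I+\vartheta)}$, where
$I=I(F,V)$ and $\vartheta=\vartheta(\rho,F,V)$. This leads, at the same rates,
only to the weaker bound $\rho(I+\vartheta)$ on the distance. With the
positive part, $\gamma$ can be split off in \eqref{eq:subadd} \emph{before}
the change of measure. The cost of that change then multiplies only the term
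in $M$, so that $I$ affects the rate but not the distance.

\subsection{Comparison}
Of the three steps recalled in Section~\ref{sec:previous}, the second
corresponds to Lemma~\ref{le:bessel}. The first, with its estimates on type
classes, is replaced by \eqref{eq:average}--\eqref{eq:last}. The third
disappears, because $V$, the representations and the handles are chosen once
and do not depend on $n$. In particular, we need no continuity property of
$\vartheta$, and no preliminary reduction to codewords of a common
composition.

\end{document}
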